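\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FB}{\operatorname{FB}}
\newcommand{\DA}{\operatorname{DA}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\hB}{\widehat B}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for the Best Equilibrium\\of the Sealed-Bid Double Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-double auction of Chatterjee and Samuelson, a buyer and a seller
submit sealed reports. If the bid is at least the ask, they trade at $k$ times
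the bid plus $1-k$ times the ask. We settle whether the best Bayes--Nash
equilibrium of this game always yields a constant fraction of first-best gains
from trade: it does not. Let $\rho_k(n)$ be the worst-case fraction over
independent priors with at most $n$ values each. We prove
\[
  \rho_k(n)=\Theta_k\!\left(\frac1{\log^* n}\right)\quad(0<k<1),
  \qquad
  \rho_0(n)=\rho_1(n)=\Theta\!\left(\frac1{\log n}\right).
\]
For regular priors and $0<k<1$, some equilibrium does yield a constant
fraction. Without regularity, the worst-case fraction is zero for every $k$
and every number of buyers and sellers, even when the priors have smooth
positive densities. Both directions treat each trader's problem as a
fixed-multiplier virtual-surplus problem for the distribution of the opposing
reports.
\end{abstract}

\section{Introduction}

The sealed-bid double auction is the standard model of bargaining with private
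information on both sides. A seller with value $S$ names an ask, and a buyer
with an independent value $B$ simultaneously names a bid. When the bid is at
least the ask, the item changes hands at the price
$k\cdot\text{bid}+(1-k)\cdot\text{ask}$. The weight $k\in[0,1]$ is part of the
rules, and $k=1/2$ splits the difference. The game has many equilibria,
including one without trade, so we evaluate it at its best one. Let $\DA_k$ be
the supremum of the expected gains from trade over all Bayes--Nash equilibria,
let $\FB:=\E[(B-S)_+]$, and put
\[
  \rho_k(n):=\inf\frac{\DA_k}{\FB},
\]
where the infimum is over priors with $\FB>0$ and at most $n$ support points
each.

Chatterjee and Samuelson~\cite{CS83} introduced the game and found its linear
equilibrium for uniform priors. Myerson and Satterthwaite~\cite{MS83} proved
that at $k=1/2$ this equilibrium is second best, that is, optimal among all
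incentive-compatible, individually rational, budget-balanced mechanisms.
Leininger, Linhart, and Radner~\cite{LLR89} found many other equilibria,
including step-function equilibria, whose gains range down to zero.
Satterthwaite and Williams~\cite{SW89} constructed differentiable equilibria
for a class of priors and showed that, for $0<k<1$, they are generically not
ex ante efficient. With $m$ traders on each side and fixed smooth priors, the
relative loss in symmetric equilibria with trade is $O(1/m^2)$~\cite{RSW94},
and this rate makes the double auction worst-case asymptotically
optimal~\cite{SW02}.

These results leave open how large the loss of the best equilibrium can be.
The corresponding question for other mechanisms has seen rapid progress; see
Hartline's survey~\cite{Har26}. The random-offerer mechanism guarantees a
constant fraction of first best~\cite{DMSW22}. The constant was raised to about
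$1/3.15$ by Fei~\cite{Fei22}, to $1/\pi$ by Jo~\cite{Jo26}, and to $1/e$ by Bei,
Wu, and Zhou~\cite{BWZ26}. The second best guarantees exactly $1/2$, both in
bilateral trade~\cite{LQRW26} and in larger markets~\cite{BLWZ26,LQW26}. For the
double auction with $0<k<1$, the only distribution-free bounds we know of are
inherited ones. Every fixed price is an equilibrium outcome, but fixed prices
guarantee no constant fraction~\cite{BD21}. No equilibrium beats the second
best. The worst-case fraction over all priors was therefore known only to lie
in $[0,1/2]$.

We show that it is zero, and we determine the rate. Write $\log^*n$ for the
number of applications of $\log_2$ that bring $n$ down to at most $1$. The lower
bounds come from a construction of equilibria for arbitrary priors.

\begin{theorem}\label{thm:lower}
For every $k\in[0,1]$ there is $\gamma_k>0$ such that the following hold for
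independent priors on $[0,1]$ and all $n\ge2$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $0<k<1$, then $\rho_k(n)\ge\gamma_k/\log^*n$.
\item If $k\in\{0,1\}$, then $\rho_k(n)\ge\gamma_k/\log n$.
\item If $0<k<1$ and both priors are regular, then $\DA_k\ge\gamma_k\FB$.
\end{enumerate}
\end{theorem}

An explicit family shows that the first two bounds have the right order.

\begin{theorem}\label{thm:upper}
If $0<k<1$, then $\rho_k(n)=O_k(1/\log^*n)$. If $k\in\{0,1\}$, then
$\rho_k(n)=O(1/\log n)$.
\end{theorem}

The failure persists without atoms and with any number of traders.

\begin{theorem}\label{thm:market}
Fix $k\in[0,1]$, integers $m_B,m_S\ge1$, and $\delta>0$. There are buyer and
seller priors with smooth, strictly positive densities on $[0,1]$ such that, in
the $k$-double auction with $m_B$ buyers and $m_S$ sellers drawn independently
from them, every equilibrium without overbidding obtains at most a $\delta$
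fraction of first-best gains from trade.
\end{theorem}

The upper bounds cover mixed equilibria, and Theorem~\ref{thm:market} also
covers asymmetric ones. Because the second best is at least half of first
best, all three theorems hold with the second best as the benchmark. In
particular, over all smooth priors the double auction is not worst-case optimal
at any fixed market size. The theorems also show that the timing of a coin toss
matters. Suppose a fair coin decides whose report becomes the price. If the
coin is shown before the reports, the random-offerer outcome is an equilibrium
and yields at least $\FB/e$. If it is shown afterward, the game is the
$1/2$-double auction, and no constant guarantee exists.

Our formulation resembles a device of Jo~\cite{Jo26}, who builds on Liu, Qin, Ren,
and Wang~\cite{LQRW26}. Jo freezes the multiplier $\alpha$ in the
Myerson--Satterthwaite Lagrangian at the value where its terms become the
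traders' own pricing problems. We make such an identification for the
distributions of the \emph{reports}. In the $k$-double auction, the seller
maximizes the $\alpha$-virtual surplus of the bids with $\alpha=(1-k)/k$, and
the buyer does the same against the asks with multiplier $1/\alpha$. Splitting
the difference is the case $\alpha=1$. An equilibrium is then a pair of report
distributions whose virtual values equal the marginal types on the opposite
side. For differentiable strategies these are the first-order conditions
of~\cite{CS83,SW89}. We use them in discrete and integrated forms that require
no smoothness, and we do not need Jo's inequality itself.

For the upper bound, seller values are nonnegative, so the virtual value of the
bids must be nonnegative wherever a seller asks. Integrating this condition
shows that
\begin{equation}\label{eq:intro-power}
  p^{1-k}\,\Prb[\text{bid}\ge p]
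  \quad\text{is nonincreasing on the support of the asks.}
\end{equation}
Thus the revenue available at an ask can fall only slowly as the ask falls. We
stack truncated equal-revenue blocks of equal first-best value, with the revenue
dropping so quickly from block to block that \eqref{eq:intro-power} leaves room
for only one of them. Each block must be exponentially longer than the
previous one, which produces the iterated logarithm.

For the lower bound, we cut the price line into cells and place one main price,
an \emph{anchor}, in many of them. The danger is that a high anchor attracts
the sellers meant for a lower one. We remove this attraction by inserting a
ladder of auxiliary prices below the high anchor. Each rung lowers the available
revenue by a constant factor, so a cell that is spread over $N$ scales can be
damped by a factor exponential in $N$. The cells therefore fall into
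$O_k(\log^*n)$ compatible classes. A fixed-point argument turns each class into
an exact step-function equilibrium of the kind introduced in~\cite{LLR89}.

\section{Model and preliminaries}\label{sec:model}

The values $S$ and $B$ are independent Borel random variables in $[0,1]$. Put
\[
  F(t):=\Prb[S\le t],\qquad D(t):=\Prb[B\ge t],
  \qquad\text{so that}\qquad \FB=\int_0^1F(t)D(t)\,dt .
\]
A prior is \emph{regular} if it has a positive continuous density on its
support interval and its virtual value $b-D(b)/f_B(b)$, or virtual cost
$s+F(s)/f_S(s)$, is nondecreasing.

A mixed strategy of the seller is a joint law of $S$ and an ask $\hS\in[0,1]$.
A mixed strategy of the buyer is a joint law of $B$ and a bid $\hB\in[0,1]$. The
two pairs are independent. Write
\[
  u(p):=\Prb[\hB\ge p],\qquad w(p):=\Prb[\hS\le p].
\]
The expected payoffs of a seller of type $s$ and a buyer of type $b$ who report
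$p$ are
\begin{equation}\label{eq:payoffs}
  U_S(s,p)=(p-s)u(p)+k\int_p^1u,
  \qquad
  U_B(b,p)=(b-p)w(p)+(1-k)\int_0^pw .
\end{equation}

\begin{definition}[Equilibrium and gains from trade]
A pair of strategies is an equilibrium if, almost surely, $\hS$ maximizes
$U_S(S,\cdot)$ and $\hB$ maximizes $U_B(B,\cdot)$. Its gains from trade are
$\GFT:=\E[(B-S)\one\{\hB\ge\hS\}]$. It is \emph{without overbidding} if
$\hB\le B$ and $\hS\ge S$ almost surely.
\end{definition}

\begin{lemma}[Overbidding can be removed]\label{lem:overbid}
For every equilibrium there is an equilibrium without overbidding that has the
same outcome almost surely.
\end{lemma}

\begin{proof}
Replace $\hB$ by $\min\{\hB,B\}$. Whenever this changes the allocation or the
price, it strictly raises the buyer's realized payoff. In equilibrium the
outcome is therefore unchanged almost surely. Lower bids do not raise the
seller's payoff from any ask $p\ge s$, and asks below $s$ are dominated by $s$.
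Hence both traders still best respond. Now treat the seller in the same way.
\end{proof}

From here on, all equilibria are without overbidding, so $u\le D$ and $w\le F$.
The \emph{reflection} $t\mapsto1-t$ of all values and reports exchanges the two
roles and replaces $k$ by $1-k$. It preserves equilibria, gains from trade,
support sizes, and regularity. In particular, $\rho_k(n)=\rho_{1-k}(n)$.

\subsection{Virtual values of the reports}

Suppose for a moment that $0<k<1$ and that the reports have positive densities.
In the notation of~\cite{Jo26}, their fixed-multiplier virtual values are
\[
  \phi^\alpha(t)=(1+\alpha)t-\alpha\frac{u(t)}{|u'(t)|},
  \qquad
  \psi^\alpha(t)=(1+\alpha)t+\alpha\frac{w(t)}{w'(t)} .
\]
With $\alpha=(1-k)/k$, integration by parts turns \eqref{eq:payoffs} into
\begin{align*}
  U_S(s,p)&=\E\bigl[(k\phi^\alpha(\hB)-s)\one\{\hB\ge p\}\bigr],\\
  U_B(b,p)&=\E\bigl[(b-(1-k)\psi^{1/\alpha}(\hS))\one\{\hS\le p\}\bigr].
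\end{align*}
Lemma~\ref{lem:criterion} is the discrete version of these identities, and
Lemma~\ref{lem:barrier} is the integrated version of $\phi^\alpha\ge0$. Both are
proved directly from \eqref{eq:payoffs}.

\section{Equilibria at a fixed multiplier}\label{sec:fixed}

Throughout this section, $0=p_0<p_1<\dots<p_m<p_{m+1}=1$ and $w_0=u_{m+1}=0$.

\subsection{A virtual-value criterion}

\begin{lemma}[Matching virtual values to marginal types]\label{lem:criterion}
Let $0\le w_1\le\dots\le w_m$ and $u_1\ge\dots\ge u_m\ge0$. Suppose that numbers
$\phi_i\le p_i\le\psi_i$ satisfy, for $1\le i\le m$,
\begin{gather}
  (\psi_i-p_i)(w_i-w_{i-1})=k(p_i-p_{i-1})w_{i-1},\label{eq:psi}\\
  (p_i-\phi_i)(u_i-u_{i+1})=(1-k)(p_{i+1}-p_i)u_{i+1},\label{eq:phi}\\
  \Prb[S<\phi_i]\le w_i\le F(\phi_i),
  \qquad
  \Prb[B>\psi_i]\le u_i\le D(\psi_i).\label{eq:graph}
\end{gather}
Then there is an equilibrium in which, for every $i$, trade occurs whenever
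$F(S)\le w_i$ and $D(B)\le u_i$.
\end{lemma}

\begin{proof}
A buyer of type $b$ draws a rank $X$ uniformly from $[\Prb[B>b],D(b)]$, and a
seller of type $s$ draws a rank $Y$ uniformly from $[\Prb[S<s],F(s)]$.
Unconditionally, both ranks are uniform on $[0,1]$. Among $p_1,\dots,p_m$, the
buyer bids the largest $p_i$ with $X\le u_i$, or $0$ if there is none. The seller
asks the smallest $p_i$ with $Y\le w_i$, or $1$ if there is none. Then
$u(p_i)=u_i$ and $w(p_i)=w_i$, and the stated trades occur.

By \eqref{eq:payoffs}, \eqref{eq:psi}, and \eqref{eq:phi},
\[
  U_B(b,p_i)=\sum_{l=1}^{i}(b-\psi_l)(w_l-w_{l-1}),
  \qquad
  U_S(s,p_i)=\sum_{l=i}^{m}(\phi_l-s)(u_l-u_{l+1}).
\]
By \eqref{eq:graph}, almost surely $X\le u_l$ implies $B\ge\psi_l$, and $X>u_l$
implies $B\le\psi_l$. The prescribed bid thus includes only nonnegative terms
and omits only nonpositive ones, so it is optimal among $p_0,\dots,p_m$. It is
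also at most $B$. A bid in $(p_i,p_{i+1})$ is no better than $p_i$. The bid $1$ is
no better than $p_m$, since its additional trades take place at price $1$. The
seller's case is symmetric.
\end{proof}

\subsection{Anchors and rungs}

We now replace these equations by inequalities that can be checked from the
priors.

\begin{definition}[Admissible schedule]\label{def:schedule}
A schedule consists of prices $p_1,\dots,p_m$ and marks
$0\le c_i<p_i<v_i\le1$ with $F(c_i)>0$ and $D(v_i)>0$. Each index is labeled an
\emph{anchor} or a \emph{rung}, and $1$ and $m$ are anchors. Define positive caps
by $\bar w_i=F(p_i)$ and $\bar u_i=D(p_i)$ at anchors, and by
\[
  \bar w_i=\bar w_{i-1}\frac{v_i-p_{i-1}}{v_i-p_i},
  \qquad
  \bar u_i=\bar u_{i+1}\left(1+(1-k)\frac{p_{i+1}-p_i}{p_i-c_i}\right)
\]
at rungs. The schedule is admissible if
\begin{align}
  \bar w_{i-1}\frac{v_i-p_{i-1}}{v_i-p_i}&\le F(c_i)
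     &&\text{for every }i>1,\tag{A1}\label{A1}\\
  \bar u_{i+1}\frac{p_{i+1}-c_i}{p_i-c_i}&\le D(v_i)
     &&\text{for every anchor }i<m,\tag{A2}\label{A2}\\
  \bar u_i&\le D(v_i)
     &&\text{for every rung }i.\tag{A3}\label{A3}
\end{align}
\end{definition}

\begin{proposition}[Admissible schedules give equilibria]\label{prop:schedule}
For every admissible schedule there is an equilibrium in which, for each anchor
$i$, trade occurs whenever $S\le c_i$ and $B\ge v_i$.
\end{proposition}

\begin{proof}
Let $(w_i,u_i,\phi_i,\psi_i)$ range over the box
\[
\begin{array}{ll}
 [F(c_i),\bar w_i]\times[D(v_i),\bar u_i]\times[c_i,p_i]\times[p_i,v_i]
   &\text{at an anchor},\\[1mm]
 {[0,\bar w_i]}\times[0,\bar u_i]\times[0,c_i]\times[v_i,1]
   &\text{at a rung}.
\end{array}
\]
We define a correspondence from the product of these boxes to itself. Each new
coordinate is computed from the old point. The two sets described by
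\eqref{eq:graph} are closed, and all their sections are intervals.

At an anchor, the new $\psi_i$ and $\phi_i$ are obtained by solving
\eqref{eq:psi} and \eqref{eq:phi}. For $i>1$, condition \eqref{A1} gives
\[
  w_i-w_{i-1}\ge F(c_i)-\bar w_{i-1}
  \ge\bar w_{i-1}\frac{p_i-p_{i-1}}{v_i-p_i}>0 .
\]
So the new $\psi_i$ is a continuous function with values in $[p_i,v_i]$. For
$i=1$ it equals $p_1$. In the same way, \eqref{A2} shows that $u_i>u_{i+1}$ and
that the new $\phi_i$ is continuous with values in $[c_i,p_i]$. The new $w_i$ and
$u_i$ are any points of their ranges that satisfy \eqref{eq:graph}. The points
$F(\phi_i)$ and $D(\psi_i)$ always qualify.

At a rung, we solve \eqref{eq:psi} and \eqref{eq:phi} for the masses instead.
The new $w_i$ and $u_i$ are
\[
  w_{i-1}\left(1+k\frac{p_i-p_{i-1}}{\psi_i-p_i}\right)\le\bar w_i,
  \qquad
  u_{i+1}\left(1+(1-k)\frac{p_{i+1}-p_i}{p_i-\phi_i}\right)\le\bar u_i .
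\]
The new $\phi_i$ and $\psi_i$ are any points of their ranges that satisfy
\eqref{eq:graph}. Such points exist because $w_i\le F(c_i)$ by \eqref{A1} and
$u_i\le D(v_i)$ by \eqref{A3}.

The correspondence has a closed graph and nonempty convex values, so Kakutani's
theorem~\cite{Kak41} provides a fixed point. At a fixed point, $w_i\ge w_{i-1}$
and $u_i\ge u_{i+1}$ for all $i$, and \eqref{eq:psi}--\eqref{eq:graph} hold. Every
anchor has $w_i\ge F(c_i)$ and $u_i\ge D(v_i)$. Lemma~\ref{lem:criterion} now
gives the equilibrium.
\end{proof}

\section{From schedules to \texorpdfstring{$1/\log^*n$}{1/log* n}}\label{sec:lower}

In this section $\FB>0$, and all constants depend only on $k$.

\subsection{Cells}

Choose $a_0<z$ in $[0,1]$ with $F(a_0)>0$, $D(z)>0$, and
$\int_{a_0}^zFD\ge\FB/2$. Given $a_j<z$, let $a_{j+1}$ be the least
$t\in(a_j,z)$ such that
\[
  F(t)\ge2F(a_j)\qquad\text{and}\qquad\Prb[B>t]\le\tfrac12\Prb[B>a_j],
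\]
and let $a_{j+1}=z$ if there is no such $t$. The minimum exists by right
continuity, and the process stops because $F$ doubles at each step. The
\emph{cells} are the open intervals $I_j=(a_j,a_{j+1})$, with weights
$V_j:=\int_{I_j}FD>0$. For $s\in I_i$ and $t\in I_j$ with $s\le t$,
\begin{equation}\label{eq:growth}
  F(t)\ge2^{j-i-1}F(s),\qquad D(s)\ge2^{j-i-1}D(t).
\end{equation}
By monotonicity, one of the two stopping conditions fails throughout a cell.
Hence each cell is \emph{seller-flat}, meaning $\sup F\le2\inf F$ on it, or
\emph{buyer-flat}, meaning $\sup D\le2\inf D$ on it.

Call cell $j$ \emph{good} if $V_i\le20\cdot2^{|i-j|/2}V_j$ for all $i$. Any other
cell has $V_j<\frac1{20}\sum_{i\ne j}2^{-|i-j|/2}V_i$. Since
$2\sum_{l\ge1}2^{-l/2}<5$, good cells carry at least three quarters of the total
weight. Reflection preserves \eqref{eq:growth} and goodness, and it exchanges
the two kinds of flat cells. We will use no other feature of the stopping rule,
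and Theorem~\ref{thm:lower} is symmetric in $k$ and $1-k$. We may therefore
assume that
\begin{equation}\label{eq:mass}
  \sum_{j\text{ good and seller-flat}}V_j\ge\frac3{16}\FB .
\end{equation}

\begin{lemma}[Distant good cells interact weakly]\label{lem:weak}
If $j'<j$ are good, $s\in I_{j'}$, and $t\in I_j$, then
\[
  (t-s)F(s)D(t)\le300\cdot2^{-(j-j')/2}\min\{V_{j'},V_j\}.
\]
\end{lemma}

\begin{proof}
Put $g=j-j'$. By \eqref{eq:growth}, $F(y)D(y)\ge2^{g-2}F(s)D(t)$ for almost every
$y\in(s,t)$. Integrating over $y$ and using goodness gives
\[
  (t-s)F(s)D(t)\le2^{2-g}\sum_{i=j'}^jV_i
  \le80\cdot2^{-g}\min\{V_{j'},V_j\}\sum_{l=0}^g2^{l/2}.
\]
The last sum is less than $3.5\cdot2^{g/2}$.
\end{proof}

\subsection{The level of a cell}

Set $\sigma=1-k/8$ if $k>0$ and $\sigma=7/8$ if $k=0$. Then
$2^{-1/4}\le\sigma<1$, and $\sigma^2\ge1-k/2$ when $k>0$. For integers
$\ell\ge0$, put
\[
  N(\ell):=\left\lceil\frac{1-\sqrt\sigma}{8}\,\sigma^{-\ell/2}\right\rceil,
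  \qquad
  L(\ell):=\begin{cases}\lfloor(N(\ell)-1)/2\rfloor,&k>0,\\0,&k=0.\end{cases}
\]
The next lemma finds, inside each seller-flat cell, a run of prices with nearly
equal revenue. The smaller this revenue is relative to the weight of the cell,
the longer the run.

\begin{lemma}[Equal-revenue points]\label{lem:level}
Consider a seller-flat cell with left endpoint $c$ and weight $V$, and let
$W=F(c)$. There are an integer $\ell\ge0$, a number $R>0$, and points
$v>x_0>\dots>x_{N-1}$ in the cell, with $N=N(\ell)$, such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $v-c=2(x_0-c)$, and $x_i-c\ge2(x_{i+1}-c)$ for $i<N-1$;
\item $\sigma R<(x_i-c)D(x_i)\le R$ for all $i$, and $(x_0-c)D(v)\ge R/16$;
\item $\sigma^\ell V/2\le WR\le2\sigma^\ell V$;
\item $W\,\E[(B-c)\one\{B\ge v\}]\ge V/8$.
\end{enumerate}
If $B$ takes at most $n$ values, then $N(\ell)\le n$.
\end{lemma}

\begin{proof}
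Let the cell be $(c,c^+)$ and put $t_i=c+2^{-i}(c^+-c)$. For $i\ge1$ let
$R_i=(t_i-c)D(t_i)$, and let $T=\sum_{i\ge1}R_i$. Since $D$ is nonincreasing,
\begin{equation}\label{eq:dyadic}
  R_{i+1}\ge\frac{R_i}2,\qquad
  \int_{t_i}^{t_{i-1}}D\le R_i\le2\int_{t_{i+1}}^{t_i}D .
\end{equation}
As $W\le F\le2W$ on the cell, it follows that $V/2\le WT\le2V$.

Call $i\ge2$ \emph{eligible} if $R_1+\dots+R_{i-1}\ge T/2$ and
$R_i\le4R_{i-1}$. The sum of $R_{i-1}$ over the indices that meet the first
condition is at least $T/2$. Over the indices that violate the second, it is at
most $T/4$. By \eqref{eq:dyadic}, the sum of $R_i$ over eligible $i$ is therefore
at least $T/8$.

For some $\ell$, at least $N(\ell)$ eligible indices satisfy
$\sigma^{\ell+1}T<R_i\le\sigma^\ell T$. Otherwise the last sum would be less than
$\frac{1-\sqrt\sigma}8T\sum_{\ell\ge0}\sigma^{\ell/2}=T/8$. Let
$R=\sigma^\ell T$, and let $x_0>\dots>x_{N-1}$ be $N(\ell)$ of the corresponding
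points $t_i$. If $x_0=t_i$, let $v=t_{i-1}$. Then (i), (iii), and the first part of
(ii) hold. Eligibility and \eqref{eq:dyadic} give
$(x_0-c)D(v)=R_{i-1}/2\ge R_i/8\ge R/16$ and
\[
  \E[(B-c)\one\{B\ge v\}]=R_{i-1}+\int_v^1D
  \ge\frac{R_1+\dots+R_{i-1}}2\ge\frac T4,
\]
which proves (iv). Finally, (i) and (ii) imply
$D(x_{i+1})>2\sigma D(x_i)>D(x_i)>0$. If $B$ takes at most $n$ values, then $D$
takes at most $n$ positive values, so $N\le n$.
\end{proof}

Fix one such choice for each seller-flat cell, and call $\ell$ its \emph{level}.

\subsection{Combining cells}

\begin{proposition}[Compatible cells]\label{prop:combine}
There are integers $d\ge2$ and $\ell_0$ with the following property. Let
$\mathcal C$ be a nonempty set of good seller-flat cells whose indices differ
pairwise by at least $d$. Suppose that either
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item any two levels $\ell,\ell'$ of cells in $\mathcal C$ satisfy
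$\ell'\le\ell+2L(\ell)$; or
\item $k>0$, the buyer is regular, and all levels in $\mathcal C$ are at least
$\ell_0$.
\end{enumerate}
Then $\DA_k\ge\frac1{16}\sum_{j\in\mathcal C}V_j$.
\end{proposition}

\begin{proof}
\emph{The schedule.}
In each cell of $\mathcal C$, use the notation of Lemma~\ref{lem:level}, write
$L=L(\ell)$, and put
\[
  q_i:=c+\sigma^i(x_i-c),\qquad0\le i\le L .
\]
The price $q_0=x_0$ is an anchor with marks $c$ and $v$. For $1\le i\le L$, the
price $q_i$ is a rung with marks $c$ and $x_i$. Omit the rungs of the lowest cell,
and list all prices in increasing order. The first and last are anchors. We
write $\bar u(q)$ for the cap at price $q$ and check admissibility.

\smallskip
\emph{Condition \eqref{A3}.}
Rungs exist only when $k>0$. Since $q_i-c\le(q_{i-1}-c)/2$,
\[
  (q_i-c)\bar u(q_i)
  =\bigl((1-k)(q_{i-1}-c)+k(q_i-c)\bigr)\bar u(q_{i-1})
  \le\sigma^2(q_{i-1}-c)\bar u(q_{i-1}).
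\]
We have $\bar u(q_0)=D(x_0)$, and $\sigma^iR/(x_i-c)\le D(x_i)$ for $i\ge1$. Hence
\begin{equation}\label{eq:damping}
  (q_i-c)\bar u(q_i)\le\sigma^{2i}R,
  \qquad\bar u(q_i)\le D(x_i)\qquad(0\le i\le L).
\end{equation}

\smallskip
\emph{An estimate for neighbors.}
Let $j'<j$ be consecutive members of $\mathcal C$. Primes refer to cell $j'$, and
unprimed symbols refer to cell $j$. Put $g=j-j'$, $\eta=300\cdot2^{-d/2}$,
$y=x_{N-1}$, and $\nu=N-1-L$. Lemma~\ref{lem:level}(i) and (ii) give
\begin{equation}\label{eq:buffer}
  D(x_L)\le\frac R{x_L-c}\le\frac{2^{-\nu}R}{y-c}\le2^{1-\nu}D(y).
\end{equation}
Now $\nu\ge(N-1)/2$ and $\sigma^{2L}\ge2^{-(N-1)/4}$. Since $N(\ell)$ grows
exponentially in $\ell$, there is a constant $C$ with
$2^{1-\nu}\le2\cdot2^{-(N-1)/4}\sigma^{2L}\le C\sigma^{\ell+2L}$ for all $\ell$.
Lemma~\ref{lem:weak} at $t=y$ then yields
\begin{equation}\label{eq:cross}
  (c-s)F(s)\frac R{x_L-c}\le C\eta\,\sigma^{\ell+2L}\min\{V',V\}
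  \qquad(s\in I_{j'}).
\end{equation}
By right continuity of $F$, this also holds at $s=c'$. For the same reason,
\eqref{eq:growth} gives
\begin{equation}\label{eq:W}
  W'\le F(x_0')\le2^{1-g}W .
\end{equation}

\smallskip
\emph{Condition \eqref{A1}.}
The price just below $q_L$ is the anchor $x_0'$, whose seller cap is $F(x_0')$. For
a price $q$ of cell $j$ with upper mark $\xi$, the ratio $(\xi-c)/(\xi-q)$ equals
$(1-\sigma^i)^{-1}$ at the rung $q_i$ and $2$ at the anchor. The product of these
ratios is at most $K:=2\prod_{i\ge1}(1-\sigma^i)^{-1}<\infty$. The upper mark of
$q_L$ is at least $x_L$. Unrolling the recursion for $\bar w$, we find that the
left side of \eqref{A1} at every price of cell $j$ is at most
\[
  K\,F(x_0')\left(1+\frac{c-x_0'}{x_L-c}\right)
  \le K\bigl(2^{1-d}+2C\eta\bigr)W .
\]
Here we used \eqref{eq:W}, \eqref{eq:cross}, and $\sigma^\ell V\le2WR$. For large
$d$, this is at most $W=F(c)$.

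\smallskip
\emph{Condition \eqref{A2}.}
At the anchor $x_0'$, the condition reads
$(q_L-c')\bar u(q_L)\le(x_0'-c')D(v')$. By \eqref{eq:damping} and
Lemma~\ref{lem:level}(ii), it is enough to prove
\begin{equation}\label{eq:Z}
  Z:=(c-c')D(x_L)+\sigma^{2L}R\le R'/16 .
\end{equation}

In case (a), \eqref{eq:W}, Lemma~\ref{lem:level}(iii), and the goodness of $j'$ give
$W'R\le2^{2-g}\sigma^\ell V\le\eta\sigma^\ell V'$. Together with
\eqref{eq:buffer} and \eqref{eq:cross} at $s=c'$, this shows
\[
  W'Z\le(C+1)\eta\,\sigma^{\ell+2L}V'
  \le(C+1)\eta\,\sigma^{\ell'}V'
  \le2(C+1)\eta\,W'R'.
\]
So \eqref{eq:Z} holds for large $d$.

In case (b), let $G(\omega)=\omega(D^{-1}(\omega)-c')$ for $0<\omega\le1$, where
$D^{-1}(\omega)$ is the largest $t$ with $D(t)\ge\omega$. Regularity makes $G$
concave. If $D(t)>0$, then $G(D(t))\ge(t-c')D(t)$, with equality when $D(t)<1$.
Take $\ell_0$ so large that $N'\ge3$. Then
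$D(x_2')\ge4\sigma D(x_0')\ge2D(x_0')$. For $t\in I_j$, the number $D(x_0')$ is thus
a convex combination of $D(t)$ and $D(x_2')$ with weight at least $1/2$ on $D(t)$.
Since $G$ is nonnegative at these two points,
\[
  (t-c')D(t)\le G(D(t))\le2G(D(x_0'))\le2R'.
\]
Apply this at $t=y$ and at $t=x_0$. By \eqref{eq:buffer} and
$R\le2(x_0-c)D(x_0)$, we get $Z\le(2^{2-\nu}+4\sigma^{2L})R'$. Both $\nu$ and $L$
tend to infinity with $\ell$, so \eqref{eq:Z} holds for large $\ell_0$.

\smallskip
\emph{Gains from trade.}
Take the equilibrium of Proposition~\ref{prop:schedule}. Assign to cell $j$ the
seller types in $(c',c]$, or those in $[0,c]$ if it is the lowest cell of
$\mathcal C$. These sets are disjoint, and by \eqref{eq:W} the set of cell $j$ has
probability at least $W/2$. Its members trade whenever $B\ge v$, with gain at
least $B-c$. By Lemma~\ref{lem:level}(iv), they contribute at least $V/16$. All
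remaining trades have nonnegative gains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the good seller-flat cells can be split into $H$ classes, each of
which satisfies (a) or (b). Split each class further by the index modulo $d$. By
\eqref{eq:mass} and Proposition~\ref{prop:combine},
\[
  \DA_k\ge\frac{3}{256\,dH}\FB .
\]

For parts (i) and (ii), put $\lambda_0=0$ and
$\lambda_{r+1}=\lambda_r+1+2L(\lambda_r)$. Since $L$ is nondecreasing, the cells
with levels in $[\lambda_r,\lambda_{r+1})$ satisfy (a). The bound $N(\ell)\le n$
shows that all levels are $O(\log n)$. Hence $H=O(\log n)$, which proves (ii).
If $k>0$, then $L$ grows exponentially, so $\lambda_{r+2}\ge2^{\lambda_r}$ for all
$r$ beyond a constant. Hence $H=O(\log^*n)$, which proves (i).

For part (iii), use one class for each level below $\ell_0$ and a single class
for all other levels. Then $H\le\ell_0+1$.
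\end{proof}

\section{A hard family of equal-revenue blocks}\label{sec:hard}

We turn to Theorem~\ref{thm:upper}. By reflection it suffices to treat
$0\le k<1$.

\subsection{A constraint on every equilibrium}

Let $A$ be the closed support of the equilibrium ask $\hS$.

\begin{lemma}[Power-law barrier]\label{lem:barrier}
If $0<p<q$ both lie in $A$, then
\begin{equation}\label{eq:power}
  p^{1-k}u(p)\ge q^{1-k}u(q).
\end{equation}
If in addition $A\cap(p,q)=\varnothing$, then
\begin{equation}\label{eq:gap}
  p\,u(p)\ge(1-k)\,q\,u(q).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that an ask $p'<q$ is optimal for some type $s\ge0$. Then
\[
  U_S(0,p')-U_S(0,q)\ge s\,(u(p')-u(q))\ge0 .
\]
The point $p$ is a limit of such asks, and $U_S(0,\cdot)$ is upper semicontinuous.
Hence $U_S(0,p)\ge U_S(0,q)$, that is,
\begin{equation}\label{eq:zero-type}
  p\,u(p)+k\int_p^qu\ge q\,u(q).
\end{equation}

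First let $A\cap(p,q)=\varnothing$. On $(p,q)$ the function $w$ is a positive
constant, so $U_B(b,\cdot)$ has slope $-kw$ there. If $k>0$, then almost surely no
bid lies in $(p,q)$, and $u=u(q)$ on this interval. For every $k$,
\eqref{eq:zero-type} therefore becomes
\[
  p\,u(p)\ge\bigl((1-k)q+kp\bigr)u(q).
\]
This gives \eqref{eq:gap}. It also gives \eqref{eq:power}, by the weighted
inequality of arithmetic and geometric means.

Next fix $\eps>0$, put $\beta=(1-k)/(1+\eps)$, and suppose that
$x:=q/p\le1+\eps$. Using $u\le u(p)$ on $[p,q]$ in \eqref{eq:zero-type}, we obtain
\[
  u(p)\ge\frac{x}{1+k(x-1)}\,u(q)\ge\bigl(1+\beta(x-1)\bigr)u(q)\ge x^\beta u(q).
\]
So $p^\beta u(p)\ge q^\beta u(q)$ holds both across a gap of $A$ and across a step of
ratio at most $1+\eps$.

Any $p<q$ as in the statement are joined by finitely many such moves. From $p'$,
move to the last point of $A\cap(p',\min\{q,(1+\eps)p'\}]$ if there is one, and
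otherwise to the next point of $A$. Two consecutive moves either reach $q$ or
multiply the price by more than $1+\eps$. Chaining the inequalities and letting
$\eps\downarrow0$ proves \eqref{eq:power}.
\end{proof}

\subsection{The priors}

Put $r_1=1$ and $M_0=0$, and define recursively
\begin{equation}\label{eq:parameters}
  n_j=\frac{2^j}{r_j},\qquad M_j=M_{j-1}+n_j,\qquad
  r_{j+1}=\begin{cases}r_j\,2^{-2hM_j},&0<k<1,\\ r_j/4,&k=0,\end{cases}
\end{equation}
where $h=\lceil1/(1-k)\rceil$. All $n_j$ are integers.

\begin{definition}[The $J$-block instance]\label{def:hard}
Let $\theta=2^{-M_J}$. For $1\le j\le J$, block $j$ consists of the buyer values
\[
  b_i=r_j2^{-i},\qquad M_{j-1}<i\le M_j .
\]
The buyer's prior is supported on these values and has $D(b_i)=2^i\theta$. The
seller's value is $s_j:=b_{M_j}/2$ with probability $2^{-j}$ for $1\le j\le J$, and
it is $b_1=1/2$ with the remaining probability.
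\end{definition}

Both supports lie in $(0,1/2]$ and have at most $M_J$ points. For $b_i$ in block
$j$, we have $r_j\theta/2\le b_i\Prb[B=b_i]\le r_j\theta$ and $b_i-s_j\ge b_i/2$.
Pairing $s_j$ with block $j$ gives
\begin{equation}\label{eq:hard-FB}
  \FB\ge\sum_{j=1}^J2^{-j}n_j\frac{r_j\theta}4=\frac{J\theta}4 .
\end{equation}
For $j<J$, let $t_j:=b_{M_j+1}$ be the largest value below block $j$. Then
$t_j<s_j$ and $t_j<r_{j+1}$. Since $u\le D$, every equilibrium satisfies
\begin{equation}\label{eq:caps}
  p\,u(p)\le r_{j+1}\theta\quad(p\le t_j),
  \qquad
  u(p)\le2^{M_j}\theta\quad(p>t_j).
\end{equation}

\subsection{The equilibrium gains}

Call $j$ \emph{active} in an equilibrium if $\Prb[S=s_j,\ u(\hS)>2\theta]>0$.

\begin{lemma}[An active block excludes all lower ones]\label{lem:exclusion}
If $j<J$ is active, then $A\subseteq(t_j,1]$.
\end{lemma}

\begin{proof}
Suppose not, and let $p$ be the largest point of $A\cap[0,t_j]$. It is positive
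because $\hS\ge s_J$.

Let $0<k<1$. Choose $q^*\in A$ with $q^*\ge s_j$ and $u(q^*)>2\theta$. For every
$q\in A\cap(t_j,q^*]$, \eqref{eq:power} and \eqref{eq:caps} give
\[
  q\,u(q)\ge q^*u(q^*)\left(\frac{u(q^*)}{u(q)}\right)^{k/(1-k)}
  \ge2s_j\theta\,2^{-M_jk/(1-k)}
  \ge r_j\theta\,2^{-hM_j}.
\]
In particular, $q\ge r_j2^{-(h+1)M_j}\ge r_{j+1}>t_j$. So $A\cap(t_j,q^*]$ has a
least element $q$, and $(p,q)$ is a gap of $A$. Since $1-k\ge1/h>2^{-hM_j}$,
\eqref{eq:gap} yields $p\,u(p)>r_j\theta2^{-2hM_j}=r_{j+1}\theta$. This
contradicts \eqref{eq:caps}.

Let $k=0$. The price is the ask, so a best-responding buyer trades almost surely
when $B>\hS$. We can therefore choose $q\in A$ with $q\ge s_j$, $u(q)>2\theta$, and
$u(q)\ge\Prb[B>q]$. Then $q<b_1$. Let $i\le M_j$ be the largest index with
$b_i>q$. We have $q\ge b_{i+1}$ if $i<M_j$ and $q\ge s_j$ if $i=M_j$, so in both cases
$q\ge r_j2^{-i-1}$. Now \eqref{eq:power} gives
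$p\,u(p)\ge q\,u(q)\ge r_j\theta/2>r_{j+1}\theta$, which again contradicts
\eqref{eq:caps}.
\end{proof}

\begin{proposition}[Equilibrium gains of the block instance]\label{prop:hard}
The $J$-block instance satisfies $\DA_k\le(20/J)\FB$.
\end{proposition}

\begin{proof}
Fix an equilibrium. The seller type $1/2$ generates no gains. A type $s_j$ with
$j$ inactive trades with probability at most $2\theta$, and each trade gains at most
$1/2$. Together these types contribute at most $\theta$.

If some index is active, let $j$ be the least one. The types $s_j,\dots,s_J$ have
total probability at most $2^{1-j}$. By Lemma~\ref{lem:exclusion}, or trivially if
$j=J$, only buyers in blocks $1,\dots,j$ trade. These seller types therefore
contribute at most
\[
  2^{1-j}\sum_{l\le j}n_lr_l\theta\le4\theta .
\]
Thus $\GFT\le5\theta$, and \eqref{eq:hard-FB} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
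Given $n\ge2=M_1$, let $J$ be the largest integer with $M_J\le n$. Then
$\rho_k(n)\le20/J$ and $n<M_{J+1}$. If $0<k<1$, then \eqref{eq:parameters} gives
$M_{j+1}\le3M_j2^{2hM_j}\le2^{4hM_j}$. Beyond an index depending only on $k$, this
is at most $2^{2^{M_j}}$, so $\log^*n=O_k(J)$. If $k=0$, then $M_j\le8^j$, so
$\log n=O(J)$. The case $k=1$ follows by reflection.
\end{proof}

Appendix~\ref{app:market} derives Theorem~\ref{thm:market} from
Proposition~\ref{prop:hard}.

\section{Conclusion}

For $0<k<1$, the worst-case fraction of first best obtained by the best
equilibrium of the bilateral $k$-double auction is a positive constant for
regular priors, is of order $1/\log^*n$ for priors with $n$ values, and is zero in
general. One phenomenon drives both directions. At the multiplier $(1-k)/k$,
the revenue available to a seller can fall by a constant factor per price scale,
and no faster. Ladders achieve such a decay, and the hard family demands more.

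We have not optimized the constants. The exact guarantee for regular priors at
$k=1/2$ is unknown, and our lower bounds treat only one buyer and one seller. An
extension to larger markets would need a different construction, because
competing traders can profit by breaking the ties on which step-function
equilibria rely.

\appendix

\section{Smooth priors and larger markets}\label{app:market}

With several traders, sort the bids as $\hat b_1\ge\hat b_2\ge\cdots$ and the asks as
$\hat s_1\le\hat s_2\le\cdots$, breaking ties by any rule. Let $\kappa$ be the largest
index with $\hat b_\kappa\ge\hat s_\kappa$; there is no trade if no such index exists.
The first $\kappa$ traders on each side trade at the price
\[
  k\min\{\hat b_\kappa,\hat s_{\kappa+1}\}+(1-k)\max\{\hat s_\kappa,\hat b_{\kappa+1}\},
\]
where missing terms are omitted. We make the hard types rare, so that they
almost always meet in pairs. The passage to the limit is a payoff-security
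argument in the manner of Reny~\cite{Reny99}.

\begin{proof}[Proof of Theorem~\ref{thm:market}]
By Proposition~\ref{prop:hard}, and reflection if $k=1$, there are finitely
supported priors $\mu_B,\mu_S$ with $\DA_k<\delta\FB$. Their supports lie in
$[3\tau,1-3\tau]$ for some $\tau>0$. For small $\eps\in(0,\tau)$, draw each trader
independently as follows.
\begin{itemize}[itemsep=0pt]
\item With probability $\eps$ the trader is \emph{core}. Its value is a draw from
$\mu_B$ or $\mu_S$ plus noise with a smooth density supported in $[-\eps,\eps]$.
\item With probability $\eps^3$ the trader is \emph{stray}, with a value uniform on
$[0,1]$.
\item Otherwise the trader is \emph{idle}. Its value has a smooth density supported
in $[0,\tau]$ for a buyer and in $[1-\tau,1]$ for a seller.
\end{itemize}
The resulting priors have smooth positive densities. Suppose that, along a
sequence $\eps\downarrow0$, each of these markets has an equilibrium without
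overbidding that obtains more than a $\delta$ fraction of first best. Let
$\pi_B^\eps$ be the law of a buyer's value and report given that the buyer is core,
averaged over the buyers. Define $\pi_S^\eps$ in the same way. Let
$U_B^\eps$ and $\GFT^\eps$ be the buyer's payoff function and the gains from trade
of this pair of laws in the bilateral game.

\smallskip
\emph{Reduction to two traders.}
If there are no stray traders, trade requires a core buyer and a core seller. If
exactly one trader on each side is core and all others are idle, the idle reports
affect neither the allocation nor the price. All other configurations that allow
trade have total probability $O(\eps^3)$. The equilibrium gains of the market are
thus $m_Bm_S\eps^2(\GFT^\eps+O(\eps))$, and its first best is
$m_Bm_S\eps^2(\FB+O(\eps))$. It follows that
\begin{equation}\label{eq:liminf}
  \liminf_{\eps\downarrow0}\GFT^\eps\ge\delta\FB .
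\end{equation}
By the same count, a core buyer of type $b$ who bids $p\le b$ earns
$m_S\eps\,(U_B^\eps(b,p)+O(\eps))$, uniformly in $b$ and $p$. Bids above $b$ are
dominated in the bilateral game. Writing
$\overline U^\eps(b)=\sup_pU_B^\eps(b,p)$, the equilibrium condition gives
\begin{equation}\label{eq:approx}
  \int U_B^\eps\,d\pi_B^\eps\ge\int\overline U^\eps(b)\,d\pi_B^\eps-O(\eps).
\end{equation}

\smallskip
\emph{The limit.}
Pass to a subsequence along which the two laws converge weakly, to $\pi_B$ and
$\pi_S$. The limits are strategies without overbidding for the priors $\mu_B$ and
$\mu_S$. Let $U_B$ and $\overline U$ be the corresponding payoff and its supremum.

By \eqref{eq:payoffs}, $U_B^\eps(b,p)\to U_B(b,p)$ at every continuity point $p$ of
the limiting $w$. The function $U_B(b,\cdot)$ is right-continuous, and only bids
$p\le b$ matter for its supremum. Hence
$\liminf\overline U^\eps(b)\ge\overline U(b)$ for every $b<1$. Each $\overline U^\eps$
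is $1$-Lipschitz and $\mu_B$ has finite support, so the right side of
\eqref{eq:approx} has limit inferior at least $\int\overline U\,d\mu_B$.

On the closed set of profiles without overbidding, the buyer's realized payoff is
upper semicontinuous: it is continuous and nonnegative on the closed event of
trade, and zero elsewhere. Therefore
\[
  \int U_B\,d\pi_B\ge\limsup_{\eps\downarrow0}\int U_B^\eps\,d\pi_B^\eps
  \ge\int\overline U\,d\mu_B ,
\]
and the limiting buyer best responds almost surely. By symmetry, so does the
limiting seller. Thus $(\pi_B,\pi_S)$ is a bilateral equilibrium. The realized
gains from trade are upper semicontinuous for the same reason, so
\eqref{eq:liminf} gives $\DA_k\ge\delta\FB$. This contradicts the choice of $\mu_B$
and $\mu_S$, so every sufficiently small $\eps$ gives the required priors.
\end{proof}

\end{document}
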